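\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calK}{\mathcal{K}}

\title{Two-Sided and Semi-Continuous Fr\'echet Distances\\ with Shortcuts in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given two sequences of points in the plane, the \emph{two-sided discrete Fr\'echet distance with shortcuts} is the length of the shortest leash that lets two frogs traverse the sequences, one frog jumping at a time, when both may skip points. In the \emph{semi-continuous} version, one frog is replaced by a person who must walk along an entire polygonal curve. Both distances were introduced by Ben Avraham, Filtser, Kaplan, Katz, and Sharir (SoCG 2014). For inputs of size $N$, the best previous running times were $N^{4/3}$ and $N^{5/3}$, respectively, up to logarithmic factors. In this paper, we compute the first distance in $O(N\log^9N)$ time and the second in $O(N\log^5N)$ time, exactly and deterministically. Both results come from a new form of parametric search, which has polylogarithmic overhead for a class of sequential decision algorithms and uses neither parallelism nor distance selection.
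\end{abstract}

\section{Introduction}

Given two sequences $P=(p_1,\ldots,p_m)$ and $Q=(q_1,\ldots,q_n)$ of points in the plane and a parameter $r$, a position $(i,j)$ is \emph{free} if $\lVert p_i-q_j\rVert\le r$. One may picture two frogs sitting on $p_i$ and $q_j$, tied by a leash of length $r$. A \emph{jump} leads from a free position $(i,j)$ either to a free position $(i',j)$ with $i'>i$ or to a free position $(i,j')$ with $j'>j$. The \emph{two-sided discrete Fr\'echet distance with shortcuts} is the smallest $r$ for which $(1,1)$ is free and a sequence of jumps leads from $(1,1)$ to $(m,n)$. Requiring $j'=j+1$ gives the \emph{one-sided} version. In the \emph{semi-continuous} version, the second frog is replaced by a person who walks, without backtracking or skipping, along a polygonal curve with $n$ edges (see Section~\ref{sec:semi} for the formal definition). We write $N=m+n$.

The ordinary Fr\'echet distance can be computed in roughly quadratic time, both for curves~\cite{AG} and for sequences~\cite{EM}, and no strongly subquadratic algorithm exists unless the Strong Exponential Time Hypothesis fails~\cite{Br}. It is also sensitive to outliers, which led Driemel and Har-Peled~\cite{DH} to allow shortcuts. Ben Avraham, Filtser, Kaplan, Katz, and Sharir~\cite{AFKKS} introduced the three versions above. They solved the two-sided version in $O((m^{2/3}n^{2/3}+N)\log^3N)$ time, the semi-continuous version in $O(N^{2/3}m^{2/3}n^{1/3}\log N)$ expected time, and the one-sided version in $O(N^{6/5+\epsilon})$ expected time. Wang and Zhao~\cite{WZ2} removed logarithmic factors from the two-sided bound, and Chan and Huang~\cite{CH} improved the one-sided bound to $O(N^{8/7}\log^{O(1)}N)$. To our knowledge, the exponents $4/3$ and $5/3$ of the two-sided and semi-continuous versions have not been improved since 2014.

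A common obstacle is the passage from deciding whether a given $r$ is large enough to finding the optimal $r$. Binary search by distance selection costs about $N^{4/3}$, even with the most recent algorithm~\cite{Wa}. Parametric search~\cite{Me} needs a decision algorithm of small parallel depth, whereas the natural algorithms here are sequential. The shrink-and-bifurcate technique~\cite{AFKKS,KKSS,CH,HP} does handle sequential algorithms and has found many applications (see~\cite{KSS} for recent ones), but its overhead is polynomial.

In this paper, we compute the two-sided distance in $O(N\log^9N)$ time and the semi-continuous distance in $O(N\log^5N)$ time. Both algorithms are deterministic, work in the real RAM with square roots, and are optimal up to logarithmic factors. As a by-product, we obtain an $O(N\log^4N)$ bound for the one-sided version, for which near-linear time was asked for in~\cite{AFKKS}.

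\subsection{Our approach}

Our approach resembles the algorithm of Wang and Zhao~\cite{WZ} for reverse shortest paths in unit-disk graphs. They simulate a sequential decision algorithm on the unknown optimum $r^*$. Their key idea is to spend calls to the decision algorithm on only a few steps of the simulation, and to dispose of all other steps by work on small pieces of the input. In their setting the pieces are grid cells with few points, and the local work is distance selection. We have a similar division of labor. Our pieces, however, are \emph{windows} of consecutive steps of the simulation, and the local work is a recursive call to the search itself.

\paragraph{The search algorithm.}
Suppose that the possible runs through a window can be told apart by an integer \emph{score} that grows with $r$, has polynomial range, and can be computed without leaving the window. We guess the score of the true run. The guess defines a new threshold, and comparing a value with this threshold costs only the length of the window. We follow the run of the guessed threshold recursively, and now and then we check it against the real one. A failed check halves the set of candidate scores, so a window sees $O(\log N)$ failures.

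If a guess were checked only at the end of its window, every level of the recursion would multiply the running time by $\log N$. Instead, we check a polylogarithmic number of times per window, and after a failure we return only to the last checked step. Each level then wastes such a small fraction of its work that all levels together lose a constant factor.

Running ahead of the decision algorithm is also the idea behind bifurcation~\cite{AFKKS}, which follows both outcomes of a comparison where we follow one. Our bound on the failures is the halving argument of online learning~\cite{Li}, and checking and rewinding at several scales is reminiscent of interactive coding~\cite{Sc}.

\paragraph{The two-sided case.}
We first give a near-linear decision algorithm. It sweeps the positions row by row as in~\cite{AFKKS}, but uses dynamic nearest neighbor searching, in the spirit of~\cite{EIK}, in place of a biclique cover. We arrange it so that each comparison either discovers a column or finishes a row. A run is then a staircase that moves monotonically with $r$, and the area under the staircase is a score.

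\paragraph{The semi-continuous case.}
We use the greedy decision algorithm of~\cite{AFKKS}. Here the staircase does not determine the run, because the person may stop in the interior of an edge. We refine the score by counting crossings among the distance functions met in the window, much as inversions are counted in slope selection~\cite{CSSS}.

\paragraph{Outline.}
Section~\ref{sec:pre} sets up decision algorithms and scores, and Section~\ref{sec:search} gives the search algorithm. Sections~\ref{sec:two} and~\ref{sec:semi} treat the two-sided and the semi-continuous case. Section~\ref{sec:con} closes with the one-sided case and some remarks.

\section{Preliminaries}
\label{sec:pre}

A \emph{decision algorithm of length $T$} is a deterministic algorithm that accesses its real parameter $r$ only through exactly $T$ comparisons of the form $\kappa\le r$, and that accepts if and only if $r\ge r^*$, for some real number $r^*$. The \emph{key} $\kappa\in\R\cup\{+\infty\}$ of a comparison is determined by the input and the earlier outcomes. Keys $+\infty$ may be used for padding. We assume $T\ge2$.

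The runs of the algorithm form a tree. A node $v$ of depth $\dep(v)=t$ is a sequence of $t$ outcomes that occurs for some $r$, and $\kappa(v)$ is the next key. A successful comparison leads to the right child and a failed one to the left child. The parameters whose runs visit $v$ form a nonempty interval
\[
I(v)=\{r\in\R : a(v)\le r<b(v)\},
\]
where $a=-\infty$ and $b=+\infty$ at the root. We say that $v$ \emph{branches} if $a(v)<\kappa(v)<b(v)$. In that case $\kappa(v)$ splits $I(v)$ between two children. Otherwise $v$ has one child, with the same interval.

We keep the state of the algorithm at a single node, called the \emph{cursor}. A \emph{move} takes the cursor to a child or to the parent and computes the key there. We store the outcomes and the intervals along the path from the root to the cursor, so that after going up we can retrace our way down. Moves have \emph{cost} $\tau\ge1$ if every sequence of $s\ge T$ moves takes $O(\tau s)$ time, including initialization.

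A \emph{score system} of range $M$ and cost $\tau$ assigns to every node $u$ and every depth $e$ with $\dep(u)<e\le T$ a function $\Phi_{u,e}\colon I(u)\to\{0,\ldots,M-1\}$ with the following properties.
\begin{enumerate}
\item[(S1)] $\Phi_{u,e}$ is nondecreasing.
\item[(S2)] If $\Phi_{u,e}(r)=\Phi_{u,e}(r')$, then the runs on $r$ and $r'$ visit the same node of depth $e$.
\item[(S3)] With the cursor at $u$, a value $\Phi_{u,e}(r)$ can be computed with $O(e-\dep(u))$ moves and $O(\tau\cdot(e-\dep(u)))$ additional time.
\end{enumerate}

Let $h_r(t)$ be the number of successes among the first $t$ comparisons of the run on $r$. We call the algorithm \emph{monotone} if $h_r(t)$ is nondecreasing in $r$ for every $t$.

\begin{lemma}\label{lem:mono}
A monotone decision algorithm has a score system of range $T^2+1$ and cost $1$.
\end{lemma}
\begin{proof}
Let $\Phi_{u,e}(r)=\sum_{t=\dep(u)+1}^{e}h_r(t)$. Properties (S1) and (S3) are immediate. If $r<r'$ in $I(u)$ have the same score, then the two sums agree term by term. Since also $h_r(\dep(u))=h_{r'}(\dep(u))$, the two runs have the same outcomes up to depth $e$. This is (S2).
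\end{proof}

\section{The search algorithm}
\label{sec:search}

In this section, we are given a decision algorithm of length $T$ with a score system of range $M=T^{O(1)}$, where both moves and scores have cost $\tau$. We may assume $M\ge T$. Our goal is to compute $r^*$ in $O(\tau T\log^4T)$ time.

\subsection{Following a guide}

A \emph{guide} for a node $u$ is a set $Z\subseteq I(u)$ that is downward closed in $I(u)$. It serves as a guide for the descendants of $u$ by restriction. The \emph{$Z$-path} from $u$ is the downward path that, at each branching node $v$, goes right if $\kappa(v)\in Z$ and left otherwise. If $w$ is on this path, then the $Z$-path from $w$ is the remainder of it.

With respect to $u$ and $Z$, a descendant $w$ of $u$ is
\begin{itemize}
\item \emph{too far right} if $a(w)>a(u)$ and $a(w)\notin Z$;
\item \emph{too far left} if $b(w)<b(u)$ and $b(w)\in Z$.
\end{itemize}
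Deciding these conditions takes at most two membership tests in $Z$, both at points of $I(u)$, however long the path from $u$ to $w$ is.

\begin{lemma}\label{lem:check}
A descendant $w$ of $u$ is on the $Z$-path from $u$ if and only if it is neither too far right nor too far left. Further, let $z$ be a node of that path with $\dep(z)\ge\dep(w)$. If $w$ is too far right, then $I(z)$ lies entirely to the left of $I(w)$. If $w$ is too far left, then $I(z)$ lies entirely to the right of $I(w)$.
\end{lemma}
\begin{proof}
Consider the branching nodes at which the path from $u$ to $w$ goes right. If there are none, then $a(w)=a(u)$. Otherwise $a(w)>a(u)$ is the largest of their keys. As $Z$ is downward closed, all these keys are in $Z$ if and only if $w$ is not too far right. Symmetrically, all keys of branching nodes at which the path goes left are outside $Z$ if and only if $w$ is not too far left. This proves the first statement.

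Suppose $w$ is too far right. Since $z$ is not, either $a(z)=a(u)$ or $a(z)\in Z$, and in both cases $a(z)<a(w)$. As $\dep(z)\ge\dep(w)$, the interval $I(z)$ is either contained in $I(w)$ or disjoint from it. Hence it lies to the left of $I(w)$. The other case is symmetric.
\end{proof}

Let $Z^*=(-\infty,r^*)$. Membership in $Z^*$ is tested by running the decision algorithm.

\begin{lemma}\label{lem:leaf}
If $z$ is the leaf on the $Z^*$-path from the root, then $r^*=b(z)$.
\end{lemma}
\begin{proof}
Since $z$ is not too far right, $a(z)<r^*$. Thus some parameter of $I(z)$ is rejected. All parameters of $I(z)$ have the same run, so all are rejected, and $b(z)\le r^*<+\infty$. Since $z$ is not too far left, $b(z)\ge r^*$.
\end{proof}

\subsection{Guessing a guide}

Suppose we want to follow the $Z$-path from a node $u_0$ down to a depth $e'$. We call $(u_0,e')$ a \emph{window} and write $\Phi=\Phi_{u_0,e'}$. Let $z$ be the node of depth $e'$ on the path. For the analysis, fix any $r_z\in I(z)$ and let $y^*=\Phi(r_z)$. By (S1), each integer $y$ defines a guide
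\[
Z_y=\{r\in I(u_0):\Phi(r)\le y\}.
\]
The next lemma shows that whenever $Z_y$ misleads us, we learn on which side of $y$ the value $y^*$ lies.

\begin{lemma}\label{lem:guess}
Let $u$ be on the $Z$-path from $u_0$, and let $w$ be on the $Z_y$-path from $u$, with $\dep(w)\le e'$. If $w$ is too far right with respect to $u$ and $Z$, then $y^*<y$. If it is too far left, then $y^*>y$.
\end{lemma}
\begin{proof}
Note that $z$ is on the $Z$-path from $u$. Suppose $w$ is too far right. Then $a(w)>a(u)$, and Lemma~\ref{lem:check} applied to $Z_y$ gives $a(w)\in Z_y$. The same lemma applied to $Z$ gives $r_z<a(w)$. So the run on $a(w)$ visits $w$ and the run on $r_z$ does not, and the two runs visit different nodes of depth $e'$. By (S1) and (S2), $y^*<\Phi(a(w))\le y$.

Suppose $w$ is too far left. Then $b(w)<b(u)$, and Lemma~\ref{lem:check} gives $b(w)\notin Z_y$ and $r_z\ge b(w)$. By (S1), $y^*\ge\Phi(b(w))>y$.
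\end{proof}

\subsection{The recursion}

Logarithms are binary unless a base is shown. We use the parameters
\[
k=2(\lfloor\log M\rfloor+1),\qquad D=\lceil\log_kT\rceil,\qquad K=k^2D,\qquad c_i=k^i,\qquad \ell_i=Kk^i .
\]
Note that $\ell_{i-1}=kD\cdot c_i$ is a multiple of $c_i$ for $i\geq 1$. Let $H\ge0$ be the least integer with $\ell_H\ge T$. Then $H\le D$ and $c_H\le T$. Let $T'$ be the least multiple of $c_H$ that is at least $T$, so that $T'\le\ell_H$ and $T'<2T$. We pad the decision algorithm to length $T'$. For $e>T$, we let $\Phi_{u,e}$ be $\Phi_{u,T}$ if $\dep(u)<T$, and zero otherwise.

A \emph{tracer} of level $i$ is created from a triple $(u,e,Z)$ that meets two requirements:
\begin{itemize}
\item $e-\dep(u)$ is a positive multiple of $c_i$ and is at most $\ell_i$;
\item $Z$ is a guide for $u$, and a membership test in $Z$ takes $O(\tau\ell_i)$ time whenever the cursor is at a descendant of $u$ of depth at most $e$. The test restores the cursor.
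\end{itemize}
The tracer keeps a current node, which we also call $u$, and it serves \emph{requests} as long as $\dep(u)<e$. On each request, it advances $u$ and the cursor by $c_i$ edges along the $Z$-path, and \emph{reports} the new node. It may be discarded between two requests.

A tracer of level $0$ serves a request with at most one membership test. A tracer of level $i\ge1$ maintains a window $(u_0,e')$, an interval $Y$ of candidate scores, a guess $y$, and at most one \emph{helper}, which is a tracer of level $i-1$. It serves a request as follows.

\begin{enumerate}
\item If there is no window yet, or if $\dep(u)=e'$, open a new window. That is, set $u_0=u$, $e'=\min\{e,\dep(u)+\ell_{i-1}\}$, and $Y=\{0,\ldots,M-1\}$, and discard the helper, if any.
\item If there is no helper, let $y$ be a median of $Y$, and create a helper from $(u,e',Z_y)$.
\item Send $k$ requests to the helper. Let $w$ be the last node it reports, so that $\dep(w)=\dep(u)+c_i$.
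\item \emph{Check} $w$ with respect to $u$ and $Z$, using Lemma~\ref{lem:check}. If $w$ is on the $Z$-path, set $u=w$ and report it; the request is served. Otherwise the check \emph{fails}. If $w$ is too far right, delete from $Y$ all values $\ge y$. If it is too far left, delete all values $\le y$. Then discard the helper, move the cursor back to $u$, and go to Step~2.
\end{enumerate}
When a tracer is discarded, so is its helper, recursively.

\begin{lemma}\label{lem:correct}
Every request terminates and is served correctly. In each window, a tracer creates at most $k/2$ helpers.
\end{lemma}
\begin{proof}
We use induction on the level; level $0$ is clear. Let $i\ge1$. In Steps~2 and~3, the difference $e'-\dep(u)$ is a positive multiple of $c_i=kc_{i-1}$ and is at most $\ell_{i-1}$. To test membership in $Z_y$, we move the cursor up to $u_0$, evaluate $\Phi_{u_0,e'}$, and retrace our way down. By (S3), this takes $O(\tau\ell_{i-1})$ time. Hence the helper meets both requirements and can serve the $k$ requests. A helper that survives a check has the same current node as the tracer. So, by induction, $w$ is always on the $Z_y$-path from $u$.

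By Lemma~\ref{lem:check}, the node $u$ never leaves the $Z$-path. The value $y^*$ is fixed throughout a window, and by Lemma~\ref{lem:guess} it is never deleted from $Y$. A failure at least halves $|Y|$, so a window has at most $\lfloor\log M\rfloor$ failures. Thus each request terminates. A helper is created only at the start of the window and after each failure, which gives at most $\lfloor\log M\rfloor+1=k/2$ helpers.
\end{proof}

To compute $r^*$, we create a tracer of level $H$ from $(\mathrm{root},T',Z^*)$. A membership test in $Z^*$ takes $O(\tau T')=O(\tau\ell_H)$ time, as required. After $T'/c_H$ requests, the tracer reports a leaf $z$, and we return $b(z)$. This is correct by Lemma~\ref{lem:leaf}.

\subsection{The running time}

Consider the entire computation. Let $C_i$ be the number of tracers of level $i$ that are created. Let $S_i$ be the total number of edges by which they advance, including progress that is later thrown away by a higher level.

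\begin{lemma}\label{lem:waste}
$S_i\le 6T$ for all $0\le i\le H$.
\end{lemma}
\begin{proof}
We have $C_H=1$ and $S_H=T'$. We show for $i=H,H-1,\ldots,1$ that
\begin{equation}\label{eq:ind}
C_i\le S_i/\ell_{i-1}\qquad\text{and}\qquad S_i\le S_{i-1}\le(1+1/D)\,S_i .
\end{equation}
The first inequality holds for $i=H$ because $\ell_{H-1}<T$. Assume that it holds for some $i\ge1$.

All windows of a tracer, except possibly the last one it opens, have length $\ell_{i-1}$ and are traversed completely. Hence the tracers of level $i$ open at most $C_i+S_i/\ell_{i-1}\le2S_i/\ell_{i-1}$ windows. By Lemma~\ref{lem:correct},
\begin{equation}\label{eq:helpers}
C_{i-1}\le kS_i/\ell_{i-1}.
\end{equation}
Each execution of Step~3 at level $i$ adds $c_i$ to $S_{i-1}$, and it adds $c_i$ to $S_i$ too unless the check fails. Each failure discards a helper, so there are at most $C_{i-1}$ failures at level $i$. Therefore
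\[
S_i\le S_{i-1}\le S_i+c_iC_{i-1}\le\Bigl(1+\frac{kc_i}{\ell_{i-1}}\Bigr)S_i=\Bigl(1+\frac1D\Bigr)S_i .
\]
If $i\ge2$, then \eqref{eq:helpers} also gives $C_{i-1}\le S_i/\ell_{i-2}\le S_{i-1}/\ell_{i-2}$, which is the first inequality for $i-1$. This proves \eqref{eq:ind}. As $H\le D$, we obtain $S_i\le(1+1/D)^DT'\le 6T$.
\end{proof}

Level $i\ge1$ performs $S_{i-1}/c_i$ checks. A check takes $O(\tau\ell_i)=O(\tau Kc_i)$ time, including the bookkeeping and a possible return of the cursor. Level $0$ serves $S_0$ requests in $O(\tau K)$ time each. By Lemma~\ref{lem:waste}, every level thus takes $O(\tau KT)$ time. The total is $O(\tau KT(H+1))=O(\tau Tk^2D^2)$. Since $k$ and $D$ are $O(\log T)$, we have proved the following.

\begin{theorem}\label{thm:search}
Suppose a decision algorithm of length $T$ has a score system of range $T^{O(1)}$, and that moves and scores have cost $\tau$. Then $r^*$ can be computed deterministically in $O(\tau T\log^4T)$ time.
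\end{theorem}

\section{The two-sided case}
\label{sec:two}

Let $\delta(i,j)=\lVert p_i-q_j\rVert$ and $r_0=\max\{\delta(1,1),\delta(m,n)\}$. We refer to $i$ as a \emph{row} and to $j$ as a \emph{column}. If $n=1$, the distance is $r_0$, so we assume $n\ge2$.

\subsection{The decision algorithm}

For any real $r$, define sets of columns by $A_0(r)=\{1\}$ and, for $1\le i\le m$,
\[
A_i(r)=A_{i-1}(r)\cup\{\,j:\ \delta(i,j)\le r,\text{ and }\delta(i,j')\le r\text{ for some }j'\in A_{i-1}(r)\text{ with }j'<j\,\}.
\]
By induction on $i$, we have $A_i(r)\subseteq A_i(r')$ whenever $r\le r'$.

\begin{lemma}\label{lem:reach}
Suppose $r\ge\delta(1,1)$. Then a free position $(i,j)$ is reachable from $(1,1)$ if and only if $j\in A_i(r)$.
\end{lemma}
\begin{proof}
Every free position of row $1$ is reachable, and its column is in $A_1(r)$. Let $i>1$, and assume the lemma for the earlier rows. Each column of $A_{i-1}(r)$ has a free position in the row in which it was added (row $1$ for column $1$). Hence $A_{i-1}(r)$ is exactly the set of columns that have a reachable position in a row less than $i$.

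A sequence of jumps to $(i,j)$ enters row $i$ at a free position $(i,j')$ with $j'\le j$ and $j'\in A_{i-1}(r)$. Conversely, every such position $(i,j')$ is reachable, and it either equals $(i,j)$ or leads to it in one jump. Such a $j'$ exists if and only if $j\in A_i(r)$.
\end{proof}

Let $r^*$ be the least $r$ with $n\in A_m(r)$; it is one of the values $\delta(i,j)$. By Lemma~\ref{lem:reach}, the distance we seek is $\max\{r_0,r^*\}$.

The decision algorithm maintains a row $i$ and a set $A$ of \emph{active} columns. Initially $i=1$ and $A=\{1\}$. In each step it compares $r$ with the key
\[
\kappa=\min\bigl\{\max\{\delta(i,j'),\delta(i,j)\}:\ j'\in A,\ j\notin A,\ j'<j\bigr\},
\]
where $\kappa=+\infty$ if there is no such pair or if $i>m$. If $\kappa\le r$, it activates the largest column $j\notin A$ with $\delta(i,j)\le\kappa$. Otherwise it increments $i$. After $T=m+n-1$ steps, it accepts if and only if $n\in A$.

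\begin{lemma}\label{lem:twomono}
The algorithm accepts if and only if $r\ge r^*$, and it is monotone.
\end{lemma}
\begin{proof}
We claim that $A=A_i(r)$ when the algorithm leaves row $i\le m$. Assume that $A=A_{i-1}(r)$ when it enters the row. Consider a column $j$ activated in this row. We have $\delta(i,j)\le r$. Since $j$ is at least the inactive column of a pair attaining $\kappa$, some active column $j'<j$ has $\delta(i,j')\le r$. If $j'$ was itself activated in this row, we repeat the argument with $j'$, until we arrive at a column of $A_{i-1}(r)$. Thus $j\in A_i(r)$. Conversely, as long as a column of $A_i(r)$ is inactive, we have $\kappa\le r$ and the algorithm stays in the row. The claim follows.

At most $n-1$ comparisons succeed, so at least $m$ fail, and $A=A_m(r)$ at the end. This proves correctness. By the claim, the $i$-th failure occurs in step $i+|A_{\min\{i,m\}}(r)|-1$, provided that this number is at most $T$. The number is nondecreasing in $r$. Hence the number of failures among the first $t$ steps is nonincreasing in $r$, which means that $h_r(t)$ is nondecreasing.
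\end{proof}

\subsection{Implementing the moves}

We use a result of Chan~\cite{Ch}: a set of at most $n$ points in the plane can be maintained deterministically under insertions and deletions in $O(\log^4n)$ amortized time, so that a nearest neighbor query takes $O(\log^2n)$ time. We store coinciding points once, with a counter. We only use the distance returned by a query, so ties among nearest neighbors do not matter.

\begin{lemma}\label{lem:twomove}
Moves of the decision algorithm have cost $O(\log^5n)$.
\end{lemma}
\begin{proof}
Build a balanced binary tree on the columns. At each of its nodes, keep two copies of Chan's structure, one for the points $q_j$ of the active columns below the node and one for those of the inactive columns. Activating a column, or undoing an activation, takes $O(\log n)$ updates and thus $O(\log^5n)$ amortized time. Initialization takes $O(n\log^5n)$ time. We keep the activated columns on a stack, so that every step can be undone.

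It remains to find the key and the column to activate when $i\le m$. For $0\le x\le n$, let
\[
\alpha(x)=\min\{\delta(i,j'):j'\in A,\ j'\le x\},\qquad \beta(x)=\min\{\delta(i,j):j\notin A,\ j>x\},
\]
where the minimum of the empty set is $+\infty$. Each of these values is obtained by $O(\log n)$ queries with $p_i$, in $O(\log^3n)$ time. We have $\kappa=\min_x\max\{\alpha(x),\beta(x)\}$. The function $\alpha$ is nonincreasing, $\beta$ is nondecreasing, and $\beta(n)=+\infty$. So binary search finds the least $x$ with $\alpha(x)\le\beta(x)$. Then $\kappa=\min\{\alpha(x-1),\beta(x)\}$ if $x\ge1$, and $\kappa=+\infty$ if $x=0$. If $\kappa$ is finite, the column to activate is the least $j$ with $\beta(j)>\kappa$, and a second binary search finds it. The two searches take $O(\log^4n)$ time.
\end{proof}

By Lemmas~\ref{lem:mono}, \ref{lem:twomono}, and~\ref{lem:twomove}, Theorem~\ref{thm:search} applies with $T=N-1$ and $\tau=O(\log^5N)$.

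\begin{theorem}\label{thm:two}
The two-sided discrete Fr\'echet distance with shortcuts between two sequences with a total of $N$ points in the plane can be computed deterministically in $O(N\log^9N)$ time.
\end{theorem}

\section{The semi-continuous case}
\label{sec:semi}

Let $f\colon[0,n]\to\R^2$ be a polygonal curve, which is affine on each interval $[j-1,j]$. The image of this interval is \emph{edge $j$}. We delete edges of length zero, and we assume that at least one edge remains, as the problem is trivial otherwise. In this section, $r$ stands for the \emph{square} of the length of the leash. A point is \emph{within reach} of $p_i$ if its squared distance from $p_i$ is at most $r$.

An \emph{$r$-schedule} is a sequence $0=x_0\le x_1\le\cdots\le x_m\le n$ such that, whenever $x_{i-1}<x_i$, all of $f([x_{i-1},x_i])$ is within reach of $p_i$. The frog sits on $p_i$ while the person walks from $f(x_{i-1})$ to $f(x_i)$, and it may skip $p_i$ if $x_{i-1}=x_i$. The schedule is \emph{complete} if $x_m=n$. Let $r^*$ be the least $r$ that admits a complete schedule. Since the frog must start on $p_1$ and end on $p_m$, the semi-continuous Fr\'echet distance with shortcuts is
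\[
\max\bigl\{\lVert p_1-f(0)\rVert,\ \lVert p_m-f(n)\rVert,\ \sqrt{r^*}\,\bigr\}.
\]

\subsection{The decision algorithm}

We review the greedy strategy of~\cite{AFKKS} and put it in the form required by Section~\ref{sec:pre}. Let $X_0(r)=0$, and let $X_i(r)$ be the largest value allowed for $x_i$ in an $r$-schedule when $x_{i-1}=X_{i-1}(r)$.

\begin{lemma}\label{lem:greedy}
Each $X_i(r)$ is nondecreasing in $r$, and $r\ge r^*$ if and only if $X_m(r)=n$.
\end{lemma}
\begin{proof}
Let $(x_i)$ be an $r$-schedule and let $r'\ge r$. We show by induction that $x_i\le X_i(r')$. This is clear if $x_i\le X_{i-1}(r')$. Otherwise $x_{i-1}\le X_{i-1}(r')<x_i$. Then $f([X_{i-1}(r'),x_i])$ is within reach of $p_i$, and again $x_i\le X_i(r')$. Both statements follow, because $(X_i(r))$ is itself an $r$-schedule.
\end{proof}

Extend the parameterization of edge $j$ affinely to its supporting line. For $x\in\R$, let $g_{ij}(x)$ be the squared distance from $p_i$ to the point of this line with parameter $x$. For a fixed $j$, the functions $g_{ij}$ are quadratics with the same positive leading coefficient, so any two of them differ by an affine function. Let $\mu_{ij}$ be the minimizer of $g_{ij}$. Let $\rho_{ij}(r)$ be the right endpoint of the interval $\{x:g_{ij}(x)\le r\}$, when this interval is nonempty.

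The state of the algorithm is a triple $(i,j,o)$, initially $(1,1,0)$. It describes a position $x\in[j-1,j)$ of the person: $x=j-1$ if $o=0$, and $x=\rho_{oj}(r)$ otherwise. The invariant is that either $x=X_{i-1}(r)$, or else $o=0$, $X_{i-1}(r)<x$, and $f([X_{i-1}(r),x])$ is within reach of $p_i$.

A \emph{round} \emph{examines} the pair $(i,j)$ by making the two tests $g_{ij}(x)\le r$ and $g_{ij}(j)\le r$.
\begin{itemize}
\item If the first test fails, then $X_i(r)=x$. We increment $i$.
\item If only the second test fails, then $X_i(r)=\rho_{ij}(r)\in[x,j)$. We set $o=i$ and increment $i$.
\item If both tests succeed, then the rest of the edge is within reach of $p_i$, by convexity. We set $o=0$ and increment $j$. We call this an \emph{advance}.
\end{itemize}
Each case preserves the invariant. The algorithm accepts once $j>n$ and rejects once $i>m$. This takes fewer than $N$ rounds, and we pad with idle rounds to exactly $N$.

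The second test is a comparison with the key $g_{ij}(j)$. If $o=0$, the first test is a comparison with the key $g_{ij}(j-1)$. Suppose $o\ne0$. Then $g_{oj}(x)=r$, so the first test asks whether the affine function $g_{ij}-g_{oj}$ is nonpositive at $x$. If this function is constant, the outcome does not depend on $r$. Otherwise let $\xi$ be its zero.
\begin{itemize}
\item If the function is decreasing, the test succeeds if and only if $x\ge\xi$.
\item If it is increasing, the test succeeds if and only if $x\le\xi$. When $x=\xi$, we have $g_{ij}(x)=r$ and $g_{ij}'(x)>g_{oj}'(x)\ge0$, so $X_i(r)=\rho_{ij}(r)=x$. We may therefore treat the case $x=\xi$ as a failure.
\end{itemize}
In both cases it suffices to decide whether $\rho_{oj}(r)\ge\xi$. This is always true if $\xi\le\mu_{oj}$, and otherwise it is equivalent to $g_{oj}(\xi)\le r$. Thus the key is the height at which the graphs of $g_{oj}$ and $g_{ij}$ cross. Whenever a test does not depend on $r$, we use the key $+\infty$ as a placeholder.

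We have obtained a decision algorithm of length $T=2N$. Its states have constant size and can be kept on a stack, so its moves have cost $O(1)$. Let $J_r(s)$ be the number of advances in the first $s$ rounds of the run on $r$.

\begin{lemma}\label{lem:adv}
For every $s$, $J_r(s)$ is nondecreasing in $r$.
\end{lemma}
\begin{proof}
By the invariant, the $j$-th advance takes place if and only if $X_m(r)\ge j$, and it is made with the first index $i$ such that $X_i(r)\ge j$. Each round before it increments exactly one of the two indices, so it takes place in round $i+j-1$. By Lemma~\ref{lem:greedy}, this index $i$ does not increase with $r$.
\end{proof}

\subsection{The score system}

Fix a node $u$ and a depth $e>\dep(u)$. Let $s_0=\lfloor\dep(u)/2\rfloor$ and $s_1=\lceil e/2\rceil$, and consider the rounds $s_0+1,\ldots,s_1$. All parameters in $I(u)$ have the same state $(i_0,j_0,o_0)$ after round $s_0$. For $r\in I(u)$, let
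\[
\Phi^1(r)=\sum_{s=s_0+1}^{s_1}J_r(s).
\]
For each edge $j$, let $E_j$ be the set of distinct functions $g_{ij}$ such that the run on $r$ examines $(i,j)$ in these rounds. If $o_0\ne0$, we also put $g_{o_0j_0}$ into $E_{j_0}$. Let $\calK(r)$ be the multiset that contains, for every $j$,
\begin{itemize}
\item the values $g(j-1)$ and $g(j)$ for each $g\in E_j$, and
\item the height of the crossing, for each pair of functions of $E_j$ whose graphs cross.
\end{itemize}
Every finite key met by the run on $r$ in these rounds belongs to $\calK(r)$. Indeed, if such a round has $o\ne0$, then $o$ was either inherited from round $s_0$ or set when $(o,j)$ was examined in a later round, and so $g_{oj}\in E_j$.

Let $\Phi^2(r)$ be the number of elements of $\calK(r)$ that are at most $r$. The sets $E_j$ have total size at most $N+1$, so $\Phi^2(r)<4N^2$. We define
\[
\Phi_{u,e}(r)=4N^2\,\Phi^1(r)+\Phi^2(r).
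\]

\begin{lemma}\label{lem:score}
The functions $\Phi_{u,e}$ have range $O(N^4)$ and satisfy \emph{(S1)} and \emph{(S2)}.
\end{lemma}
\begin{proof}
The bound on the range follows from $\Phi^1\le N^2$. Let $r<r'$ be in $I(u)$. By Lemma~\ref{lem:adv}, $\Phi^1(r)\le\Phi^1(r')$. If this inequality is strict, then $\Phi_{u,e}(r)<\Phi_{u,e}(r')$. Otherwise $J_r(s)=J_{r'}(s)$ for all $s_0\le s\le s_1$. The two runs then examine the same pairs in the rounds considered, so $\calK(r)=\calK(r')$ and $\Phi^2(r)\le\Phi^2(r')$. This proves (S1).

If the scores are equal, then in addition no element of $\calK(r)$ lies in $(r,r']$. A node at which the two runs separate has its key in $(r,r']$. Hence they do not separate before reaching depth $2s_1\ge e$. This proves (S2).
\end{proof}

The multiset $\calK(r)$ may have quadratic size, but we need not list it.

\begin{lemma}\label{lem:count}
With the cursor at $u$, the value $\Phi_{u,e}(r)$ can be computed in $O((e-\dep(u))\log N)$ time.
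\end{lemma}
\begin{proof}
There are $O(e-\dep(u))$ rounds to consider. Running them gives $\Phi^1(r)$ and the sets $E_j$, from which we remove duplicates by sorting. The values $g(j-1)$ and $g(j)$ are compared with $r$ directly. It remains to count, in each $E_j$, the crossings of height at most $r$. We may ignore functions that exceed $r$ everywhere. For two distinct remaining functions $g$ and $\tilde g$, let $[\lambda,\rho]$ and $[\tilde\lambda,\tilde\rho]$ be the intervals on which they are at most $r$. We claim that their graphs cross at height at most $r$ if and only if
\begin{equation}\label{eq:chain}
\lambda\le\tilde\lambda\le\rho\le\tilde\rho
\end{equation}
holds for one of the two orderings of the pair.

Suppose \eqref{eq:chain} holds. Then $g(\tilde\lambda)\le r=\tilde g(\tilde\lambda)$ and $\tilde g(\rho)\le r=g(\rho)$. So $g-\tilde g$ has a zero in $[\tilde\lambda,\rho]$, where $g\le r$. Conversely, suppose the graphs cross above a point $\xi$ at height at most $r$, and order the pair so that $g-\tilde g$ is increasing. Both intervals contain $\xi$, so $\tilde\lambda\le\xi\le\rho$. Hence $g(\tilde\lambda)\le\tilde g(\tilde\lambda)=r$ and $\tilde g(\rho)\le g(\rho)=r$, which gives \eqref{eq:chain}. This proves the claim.

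Condition \eqref{eq:chain} cannot hold for both orderings. Otherwise the intervals would coincide, and as the leading coefficients are equal, we would have $g=\tilde g$. The desired count is therefore the number of ordered pairs of distinct functions with $\lambda\le\tilde\lambda$ and $\rho\le\tilde\rho$, minus the number with $\rho<\tilde\lambda$. The first number is a planar dominance count, and the second is obtained by sorting. Both take $O(|E_j|\log N)$ time.
\end{proof}

By Lemmas~\ref{lem:score} and~\ref{lem:count}, Theorem~\ref{thm:search} applies with $T=2N$ and $\tau=O(\log N)$.

\begin{theorem}\label{thm:semi}
The semi-continuous Fr\'echet distance with shortcuts between a sequence of $m$ points and a polygonal curve with $n$ edges can be computed deterministically in $O(N\log^5N)$ time, where $N=m+n$.
\end{theorem}

\section{Concluding remarks}
\label{sec:con}

We have given near-linear algorithms for the two-sided and the semi-continuous Fr\'echet distance with shortcuts. The proof of Theorem~\ref{thm:semi} works unchanged in any fixed dimension. The proof of Theorem~\ref{thm:two} uses the plane only through the nearest neighbor structure.

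The one-sided version follows from the same search. Let $n\ge2$, and define $\delta$ and $r_0$ as in Section~\ref{sec:two}. Let $\kappa(i,j)=\max\{\delta(i,j),\delta(i,j+1)\}$ for $i\le m$ and $j<n$, and let $\kappa(i,j)=+\infty$ otherwise. A traversal is described by the rows $i_1\le\cdots\le i_{n-1}$ in which the second frog jumps. So the distance is $\max\{r_0,r^*\}$, where $r^*$ is the minimum of $\max_j\kappa(i_j,j)$ over all such sequences. The greedy algorithm of~\cite{AFKKS} chooses each $i_j$ as small as possible: starting at $(1,1)$, it increments $j$ if $\kappa(i,j)\le r$ and increments $i$ otherwise. It accepts if $j=n$ after $N$ steps. Consider two runs, on $r<r'$. Whenever they have equally many successes after the same number of steps, they are at the same position, and a success for $r$ is then a success for $r'$. Hence $h_r$ never overtakes $h_{r'}$, and the algorithm is monotone. Lemma~\ref{lem:mono} and Theorem~\ref{thm:search} give a running time of $O(N\log^4N)$. Since distances are only compared with each other, this bound holds in any metric space in which a distance can be evaluated in constant time.

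We do not expect the exponents of the logarithms to be tight. It remains open whether any of the three distances can be computed in $O(N\log N)$ time.

\end{document}
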